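\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\ind}{\mathbf 1}

\title{A Short Proof of an Impossibility Bound for\\ Maximin Share Allocations with Few Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents with additive valuations over indivisible goods cannot always all
receive their maximin shares (MMS). Ezra and Garbuz (2026) showed that, for
every sufficiently large number $n$ of agents, $n+O(\log n)$ goods suffice to
force some agent down to a $1-\Omega((\log n)^{-2})$ fraction of her MMS.

We give a short, self-contained proof of this theorem. We modify their
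instance so that the main part of their analysis, a chain of counting
estimates, is replaced by one linear inequality that is checked on two goods
at a time. The number of goods is unchanged and the constant in the shortfall
improves. The corresponding bound for chores follows from the same inequality.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, it may be impossible to
give each of them a $1/n$ fraction of her total value. The \emph{maximin
share} (MMS) of Budish~\cite{Bud11} asks for less. An agent splits the goods
into $n$ bundles as evenly as she can, and claims only the value of the worst
one. Kurokawa, Procaccia, and Wang~\cite{KPW18} discovered that even these
claims can be incompatible under additive valuations. Aziz, Rauchecker,
Schryen, and Walsh~\cite{ARSW17} found the same for chores.

Approximate versions of the claims can always be met. A $7/9$ fraction of the
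MMS is attainable for goods~\cite{HZ25}, and a factor of $13/11$ for
chores~\cite{HS23}. Feige and Grinberg~\cite{FG26a} and, independently, Lin,
Liu, Tao, Wu, and Zhang~\cite{LLT26} recently proved that the attainable
fraction for goods tends to $1$ as $n$ grows. The latter paper also covers
chores.

Impossibility results limit the speed of this convergence. Feige, Sapir, and
Tauber~\cite{FST21} obtained a relative shortfall of $1/n^4$. Ezra and
Garbuz~\cite{EG26} raised it to $\Omega((\log n)^{-2})$ with only
$n+O(\log n)$ goods. Feige and Grinberg~\cite{FG26b} then obtained a shortfall
of $\Omega(1/\log n)$ with $4n$ goods. The last two theorems are incomparable.
The later one has the larger shortfall, while in the earlier one the number of
goods beyond $n$ has the least order possible for any
counterexample~\cite{Fei26}.

This paper gives a simpler proof of the theorem of Ezra and Garbuz, including
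its bound on the number of goods.

\subsection{Model}

There are $n$ agents, indexed by $[n]=\{1,\ldots,n\}$, and a finite set $M$ of
items. Every function $f$ on items is extended to sets by
$f(B)=\sum_{g\in B}f(g)$. An \emph{allocation} $(B_1,\ldots,B_n)$ is a
partition of all of $M$ into $n$ bundles, some of which may be empty, with
$B_i$ going to agent $i$. Logarithms have base $2$.

\paragraph{Goods.}
Agent $i$ has a valuation $v_i:M\to\mathbb R_{\ge0}$, and her maximin share is
\[
 \MMS_i=\max_{(B_1,\ldots,B_n)}\ \min_{t\in[n]}v_i(B_t).
\]
An allocation is \emph{$\alpha$-MMS} if $v_i(B_i)\ge\alpha\MMS_i$ for all $i$.
We write $\alpha_n^{\mathrm{MMS}}$ for the supremum of those $\alpha$ for which
every $n$-agent instance has such an allocation.

\paragraph{Chores.}
Agent $i$ has a cost function $c_i:M\to\mathbb R_{\ge0}$, and her share is
\[
 \MMS_i^{\mathrm{ch}}=\min_{(B_1,\ldots,B_n)}\ \max_{t\in[n]}c_i(B_t).
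\]
An allocation is \emph{$\beta$-MMS} if $c_i(B_i)\le\beta\MMS_i^{\mathrm{ch}}$
for all $i$. We write $\beta_n^{\mathrm{MMS}}$ for the infimum of those $\beta$
for which every $n$-agent instance has such an allocation.

In both settings, if an agent can partition $M$ into $n$ bundles that all have
value (or cost) $T$, then her share is exactly $T$, by averaging.

\subsection{Our Contribution}

\paragraph{A short proof for goods.}
We prove Theorem~1 of~\cite{EG26} in the following explicit form.

\begin{theorem}\label{thm:goods}
For every $n\ge2^7$,
\[
 \alpha_n^{\mathrm{MMS}}\le1-\frac{1}{115200\,\lceil\log n\rceil^2},
\]
and an additive instance with $n+40\lceil\log n\rceil$ goods witnesses this
inequality.
\end{theorem}

The instance of~\cite{EG26} has the same number of goods, and its analysis
gives $313344$ in place of $115200$. In both instances, each agent's MMS equals
her proportional share $v_i(M)/n$.

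The outline of the construction is due to Ezra and Garbuz, and we keep their
names for the goods. Agents are indexed by an error-correcting code. Values are
common weights plus small personal corrections, a device that goes back
to~\cite{KPW18,FST21}. The weights force two agents to share matched pairs of
goods, and the corrections prevent both from being satisfied unless their
codewords are close.

The new ingredient is the proof of this last step, which is the bulk of the
argument in~\cite{EG26}. There, the contents of the two bundles are
approximately reconstructed through four successive counting estimates, using
both the weights and the corrections. We choose different corrections, for
which no reconstruction is needed. We add \emph{twice} the correction of one
agent to the correction of the other. Each matched pair then contributes at
most $1$ if its label is common to the two agents, and at most $0$ otherwise,
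however the pair is divided. Summing over the pairs finishes the proof.

Two other components of the original proof also disappear. We drop its family
of $G$-goods, along with the count of where they are allocated. We also encode
bits through the identity $1+4=2+3$, so that an ordinary binary code replaces
the constant-weight code.

\paragraph{Extension to chores.}
Reversing the sign of the corrections, as in~\cite{EG26}, recovers Theorem~3 of
that paper.

\begin{theorem}\label{thm:chores}
For every $n\ge2^7$,
\[
 \beta_n^{\mathrm{MMS}}\ge1+\frac{1}{115200\,\lceil\log n\rceil^2},
\]
and an additive instance with $n+40\lceil\log n\rceil$ chores witnesses this
inequality.
\end{theorem}

\subsection{Further Related Work}

\paragraph{Few items.}
Hummel~\cite{Hum23} proved that MMS allocations exist with $n+c$ items whenever
$n$ is large in terms of $c$. Feige~\cite{Fei26} extended this to an excess of
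a constant times $\log n$, for all monotone valuations. A recent
preprint~\cite{EGMMS26} locates the threshold for exact MMS existence at
$n+(1+o(1))\log_\varphi n$ items, where $\varphi$ is the golden ratio. These
statements concern exact existence, whereas Theorem~\ref{thm:goods} also bounds
the size of the failure.

\paragraph{Two valuation types.}
The $\Omega(1/\log n)$ bound of Feige and Grinberg~\cite{FG26b} uses only two
valuations. Its proof arranges the goods in $\Theta(\log n)$ levels, determines
all equal-weight partitions level by level, and modifies the last levels to
cover every large $n$. They remark that a counterexample with two valuations
needs more than $3n/2$ goods, so such instances cannot give
Theorem~\ref{thm:goods}. Our proof needs no classification of partitions and
treats all $n\ge 2^7$ at once. It does not recover their larger shortfall.

\subsection{Preliminaries}

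Fix $n\ge2^7$, and put
\[
 k=5\lceil\log n\rceil,\qquad \sigma=k(4k+1).
\]
Note that $2k+2\le10\log n+12\le n$. We call the elements of $[4k]$
\emph{labels}, and give each agent $i$ a set $S_i$ of labels from the next
lemma. Its proof, in Appendix~\ref{app:sets}, is Gilbert's greedy construction
of a code~\cite{Gil52}.

\begin{lemma}\label{lem:sets}
There are sets $S_1,\ldots,S_n\subseteq[4k]$, each with $2k$ elements that sum
to $\sigma$, such that $|S_a\cap S_b|<8k/5$ whenever $a\ne b$.
\end{lemma}

\section{Asymptotic Hardness for Goods}\label{sec:goods}

\subsection{Description of the Instance}

\paragraph{Goods and valuations.}
Let $T=64k^2$. Each good $g$ has an integer \emph{weight} $w(g)$, common to all
agents, and a \emph{correction} $\rho_i(g)$ for each agent $i$:
\[
\begin{array}{c|c|c|c}
 \text{good }g&\text{number}&w(g)&\rho_i(g)\\ \hline
 X_j&\text{one for each }j\in[4k]&13k+j&\ind[j\in S_i]\\
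 Y_j&\text{one for each }j\in[4k]&13k-j&\ind[j\in S_i]-2\\ \hline
 P&1&T-26k^2-\sigma&-2k\\
 Q&1&T-26k^2+\sigma&2k\\
 Z&2k\text{ copies}&T-26k&2\\
 D&n-2k-2\text{ copies}&T&0
\end{array}
\]
The valuation of agent $i$ is
\[
 v_i(g)=w(g)+\frac{\rho_i(g)}{9k}.
\]

The $8k$ goods $X_j,Y_j$ are \emph{low}, and their weights lie in $[9k,17k]$.
The other $n$ goods are \emph{high}. Each high good weighs more than $T/2$,
since $\sigma\le5k^2$. All values are positive, because $|\rho_i(g)|\le2k$. The
positive corrections of an agent total $2k$ on the goods $X_j$, $2k$ on $Q$,
and $4k$ on the copies of $Z$. Hence
\begin{equation}\label{eq:small}
 \rho_i(B)\le8k\qquad\text{for every agent $i$ and every }B\subseteq M.
\end{equation}

\paragraph{Intuition of the construction.}
Corrections are too small to make up for one missing unit of weight, so all
bundles must have equal weight. The copies of $Z$ then remove whole pairs
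$\{X_j,Y_j\}$, and the holders of $P$ and $Q$ share the remaining pairs. If we
count the corrections of the holder of $P$ twice, these two agents start with a
joint debt of $2k$. A pair repays something only if $X_j$ goes with $P$, $Y_j$
goes with $Q$, and both agents have the label $j$. Even then it repays just one
unit. Clearing the debt therefore takes $2k$ common labels, and distinct agents
have fewer than $8k/5$.

\begin{lemma}\label{lem:mms}
Every agent $i$ has a partition of $M$ into $n$ bundles $B$ with $w(B)=T$ and
$\rho_i(B)=0$. Consequently, $w(M)=nT$ and $\MMS_i=T$.
\end{lemma}

\begin{proof}
Take the two bundles
\[
 \{P\}\cup\{X_j:j\in S_i\}\qquad\text{and}\qquad\{Q\}\cup\{Y_j:j\in S_i\}.
\]
Their low goods have total weights $26k^2+\sigma$ and $26k^2-\sigma$, and total
corrections $2k$ and $-2k$, respectively. For each of the $2k$ labels
$j\notin S_i$, the pair $\{X_j,Y_j\}$ has weight $26k$ and correction $-2$; put
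it with its own copy of $Z$. Leave each copy of $D$ alone. In every bundle, the
high good brings the weight to $T$ and the correction to $0$.
\end{proof}

\subsection{Allocations with Equal Weights}

\begin{proposition}\label{prop:equal}
If every bundle of an allocation $(B_1,\ldots,B_n)$ has weight $T$, then
$\rho_i(B_i)<-k/8$ for some agent $i$.
\end{proposition}

\begin{proof}
No two high goods fit in one bundle, so each of the $n$ bundles contains
exactly one. Let $a$ and $b$ be the agents who hold $P$ and $Q$, respectively.
Then $a\ne b$.

\paragraph{The other agents take whole pairs.}
A copy of $D$ leaves no room for low goods. A copy of $Z$ is accompanied by low
goods of total weight $26k$. There are exactly two of them, since one weighs at
most $17k$ and three weigh at least $27k$. Their deviations from $13k$ cancel,
so they are $X_j$ and $Y_j$ for the same $j$. Thus, for every label $j$, the
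set $B_a\cup B_b$ contains both of $X_j,Y_j$ or neither.

\paragraph{One linear inequality.}
We claim that
\begin{equation}\label{eq:key}
 2\rho_a(B_a)+\rho_b(B_b)\le|S_a\cap S_b|-2k.
\end{equation}
The goods $P$ and $Q$ contribute $-4k+2k=-2k$ to the left side. Fix a label
$j$, and write $p=\ind[j\in S_a]$ and $q=\ind[j\in S_b]$. It suffices to show
that $X_j$ and $Y_j$ together contribute at most $pq$. If neither lies in
$B_a\cup B_b$, they contribute $0$. Otherwise each of them goes to $a$ or to
$b$, and accordingly
\begin{align*}
 X_j&\text{ contributes $2p$ or $q$,}&&\text{which is at most }p+1,\\
 Y_j&\text{ contributes $2p-4$ or $q-2$,}&&\text{which is at most }q-2.
\end{align*}
The total is at most $p+q-1\le pq$, and \eqref{eq:key} follows.

By Lemma~\ref{lem:sets}, the right side of \eqref{eq:key} is less than $-2k/5$.
So at least one of $\rho_a(B_a)$ and $\rho_b(B_b)$ is less than
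$-2k/15<-k/8$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
The instance has $n+8k=n+40\lceil\log n\rceil$ goods, and every MMS equals $T$
by Lemma~\ref{lem:mms}. Consider any allocation. If some bundle has weight at
most $T-1$, then by \eqref{eq:small} its holder values it at no more than
$T-1+8/9=T-1/9$. Otherwise all bundles have weight exactly $T$, since their
weights are integers that sum to $nT$. Proposition~\ref{prop:equal} then gives
an agent whose value is less than $T-1/72$. In both cases, some agent $i$ has
\[
 \frac{v_i(B_i)}{\MMS_i}<1-\frac{1}{72T}
 =1-\frac{1}{4608k^2}
 =1-\frac{1}{115200\,\lceil\log n\rceil^2}.\qedhere
\]
\end{proof}

\section{Asymptotic Hardness for Chores}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
Give the items of Section~\ref{sec:goods} the positive costs
\[
 c_i(g)=w(g)-\frac{\rho_i(g)}{9k}.
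\]
The partitions of Lemma~\ref{lem:mms} show that $\MMS_i^{\mathrm{ch}}=T$ for
all $i$. Consider any allocation. If some bundle has weight at least $T+1$,
then by \eqref{eq:small} it costs its holder at least $T+1/9$. Otherwise all
bundles have weight exactly $T$, and Proposition~\ref{prop:equal} gives an
agent whose cost exceeds $T+1/72$. In both cases, some agent pays more than
$1+1/(72T)$ times her share, and $72T=115200\lceil\log n\rceil^2$.
\end{proof}

\appendix
\section{Missing Proof}\label{app:sets}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
Cut $[4k]$ into $k$ blocks of four consecutive integers. Call a subset of
$[4k]$ \emph{admissible} if it meets each block in exactly its two outer
elements or exactly its two inner elements. Either choice takes half of the
block's elements and half of its sum. So every admissible set has size $2k$ and
sum $\sigma$.

Fix an admissible set $S$, and draw an admissible set $S'$ uniformly at random.
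Then $|S\cap S'|=2A$, where $A$ counts the blocks on which the two sets agree.
The blocks agree independently with probability $1/2$, so
$\mathbb E[3^A]=2^k$. By Markov's inequality,
\[
 \Pr\bigl[\,|S\cap S'|\ge8k/5\,\bigr]
 \le\frac{2^k}{3^{4k/5}}
 =\Bigl(\frac{32}{81}\Bigr)^{k/5}
 <2^{-k/5}\le\frac1n.
\]
By a union bound, as long as fewer than $n$ admissible sets have been chosen,
some admissible set meets each of them in fewer than $8k/5$ labels. Choose
$S_1,\ldots,S_n$ one after another in this way.
\end{proof}

\end{document}
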